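# Parameterized Complexity of Perfect Codes: Sublinear Exponents in Multiple-Interval Graphs, and Beating Meet-in-the-Middle in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The W[1]-complete problem $k$-PERFECT CODE can be solved in time $n^{k/2+O(1)}$ by meeting in the middle. We show that in multiple-interval graphs, in their complements, and in every other class of bounded VC-dimension, it can be solved in time $k^{O(k)}n^{\varepsilon k+O(1)}$ for every $\varepsilon>0$. The proof combines a new sparsification theorem for exact covers with the recent algorithms for sparse constraint systems. We also show that meeting in the middle is not optimal in general graphs: $k$-PERFECT CODE, and $k$-EXACT COVER over an arbitrary universe, can be solved deterministically with exponent $27k/56+O(1)$. The reason is an entropy inequality, which says that the four parts of a random partition of a set are far from pairwise independent. In addition, we show that $k$-IRREDUNDANT SET is W[1]-hard in multiple-interval graphs and fixed-parameter tractable in their complements. This settles a question of Fellows et al. and of Jiang and Zhang.

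## 1 Introduction

We begin with the definitions. A *$t$-interval graph* is the intersection graph of a family of sets, each a union of $t$ intervals of the real line. Its complement is a *co-$t$-interval graph*. A *perfect code* in a graph is a set of vertices whose closed neighborhoods partition the vertex set, and $k$-PERFECT CODE asks for one of size $k$. This is a special case of $k$-EXACT COVER: given a family $\mathcal F$ of $n$ nonempty subsets of an $m$-element universe $U$, find $k$ members that partition $U$. We write $N=n+m$.

The *trace* of a set $S$ on $R$ is $S\cap R$. The *VC-dimension* of $\mathcal F$ is the largest size of a set $R$ all of whose subsets are traces of members of $\mathcal F$. The VC-dimension of a graph is that of its family of closed neighborhoods. For $t$-interval graphs and their complements it is $O(t\log t)$; see Section 2.

Fellows et al. [11] asked which W[1]-hard problems become easier in multiple-interval graphs, and listed $k$-PERFECT CODE and $k$-IRREDUNDANT SET among the candidates. The first is W[1]-complete in general graphs [10, 4], and Jiang and Zhang [16] proved that it stays so in unit 2-track interval graphs. Thus, unless FPT = W[1], the exponent of $n$ must grow with $k$ even in these graphs. We ask how fast it must grow.

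The standard algorithm lists the disjoint unions of about $k/2$ sets and looks for two complementary ones, as Horowitz and Sahni [14] did for SUBSET SUM. Its exponent is $k/2+O(1)$. We know of no earlier exponent $ck+O(1)$ with $c<1/2$, in general graphs or in multiple-interval graphs. The refutation of the Exponential Time Hypothesis in preprints of OpenAI and Anthropic (see [12]) has led to algorithms for exact covers in time $2^{o(n)}$ [8], and in time $2^{o(m)}$ for sets of bounded size [7]. These do not affect the exponent for fixed $k$.

Our first theorem shows that in multiple-interval graphs the exponent is sublinear.

**Theorem 1.** *For all constants $d$ and $\varepsilon>0$, $k$-EXACT COVER for families of VC-dimension at most $d$ can be solved deterministically in time $k^{O(k)}N^{\varepsilon k+O(1)}$. In particular, for every constant $t$, $k$-PERFECT CODE in $t$-interval graphs and in co-$t$-interval graphs can be solved in time $k^{O(k)}n^{\varepsilon k+O(1)}$, even if no representation is given.*

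Exactness matters here. The same bound for $k$-DOMINATING SET in 2-interval graphs would give that bound for $k$-CLIQUE in general graphs, as we note in Section 2.

An exact cover must satisfy $\binom k2$ disjointness conditions, and each covering condition involves all $k$ sets. The main step toward Theorem 1 replaces these by $k$ conditions of bounded arity. It plays the role that the sparsification lemma [15] plays for satisfiability.

**Theorem 2.** *For all constants $d$ and $\varepsilon>0$ there is a constant $D$ with the following property. From an instance of $k$-EXACT COVER of VC-dimension at most $d$, one can compute in time $k^{O(k)}N^{\varepsilon k+O(1)}$ a list of at most $k^{O(k)}N^{\varepsilon k}$ constraint systems. Each has $k$ variables ranging over subfamilies of $\mathcal F$ and $k$ constraints of arity at most $D$. A $k$-tuple is an exact cover if and only if it satisfies one of the systems.*

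To solve the systems we use the following theorem, which Gaspers obtained by generalizing the refutation of the Exponential Time Hypothesis. Only Theorem 1 depends on it. The *width* of a constraint is the sum of the binary logarithms of the domain sizes of its variables.

**Theorem 3** (Gaspers [12, Theorem 1])**.** *For every $\delta>0$ there is a constant $C_\delta$ with the following property. Consider constraints with values in a commutative ring, with total width $L$ and largest width $B$. The sum over all assignments of the product of the constraints can be computed deterministically with $C_\delta^B2^{\delta L}$ operations, apart from reading the input.*

We next turn to general graphs. There $k$-PERFECT CODE is the problem $k$-SUM for 0/1 vectors with the all-ones target. Meeting in the middle was recently beaten for SUBSET SUM [19, 18], and the bound $n^{\lceil k/2\rceil}$ for $k$-SUM was beaten for odd $k$ [1, 5]. It had been beaten earlier for counting packings of small sets, with the exponent measured in the size of the universe [3]. For $k$-SUM we know of no saving in the exponent that is linear in $k$. For exact covers we obtain such a saving, with no restriction on the sets.

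**Theorem 4.** *$k$-EXACT COVER can be solved deterministically in time $n^{27k/56+3}\,\mathrm{poly}(m,\log n)$. If the sets have integer weights, a solution of minimum weight can be found in the same time, up to a factor polynomial in the bit length of a weight. In particular, $k$-PERFECT CODE in general graphs can be solved in time $n^{0.483k+O(1)}$.*

In a finite group, four pairwise independent uniform elements can have a constant sum. The algorithm of Theorem 4 exploits the fact that partitions cannot imitate this, even approximately. Write $H$ for entropy and $I$ for mutual information.

**Theorem 5.** *Every random ordered partition $(X_1,X_2,X_3,X_4)$ of a finite set satisfies*
$$H(X_1,X_2,X_3,X_4)\le \frac92\sum_{i<j}I(X_i;X_j).$$

The closest earlier result that we know is due to Kane and Tao [17], who bounded the number of partitions of a set into members of a given family. We borrow their method of reducing to an inequality for a single element. Their sharp bound is $n^{1.72\ldots}$ for three parts, but for four parts it is $n^{2.46\ldots}$, which exceeds the cost of meeting in the middle. We can nevertheless beat that cost.

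**Theorem 6.** *For some $\varepsilon>0$, 4-EXACT COVER can be solved deterministically in time $n^{2-\varepsilon}\,\mathrm{poly}(m)$.*

Finally, Jiang and Zhang [16] left open whether $k$-IRREDUNDANT SET is W[1]-hard in $t$-interval graphs or in co-$t$-interval graphs for some constant $t$. The two cases have opposite answers.

**Theorem 7.** *$k$-IRREDUNDANT SET in 28-interval graphs is W[1]-hard with parameter $k$. In co-$t$-interval graphs with a given representation it can be solved in time $(2tk)^k\,\mathrm{poly}(tn)$.*

## 2 Perfect Code in Graphs of Bounded VC-Dimension

This section contains the proofs of Theorems 2 and 1. We use three standard facts about a family of VC-dimension at most $d$.

- It has at most $(|R|+1)^d$ traces on a set $R$ (the Sauer–Shelah lemma).
- The dual family has VC-dimension at most $d^*=2^{d+1}$ [2].
- If, under some distribution on the family, any two elements of $R$ are separated with probability more than $\gamma$, then $|R|=O(\gamma^{-d^*})$. This is Haussler's packing theorem [13] for the dual family.

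Here a set *separates* two elements if it contains exactly one of them.

The plan is to link almost every element to a similar one, as in spanning trees of low crossing number [6]. In an exact cover, a link is separated by no set or by exactly two. We branch until each set of the cover shares links with only boundedly many others.

Assume that $k\ge2$ and $d\ge 1$, and put
$$h=\lceil 4dd^*/\varepsilon\rceil,\qquad \Delta=\lceil 2h/\varepsilon\rceil,\qquad D=(\Delta+1)^h,\qquad g=k\lceil N^{1/h}\rceil .$$
We build a search tree. A node consists of nonempty lists $\mathcal L_1,\dots,\mathcal L_k\subseteq\mathcal F$, and at the root all lists equal $\mathcal F$. Each node is processed as follows.

*Links*: Call two elements *close* if, for every $i$, at most $|\mathcal L_i|/g^2$ members of $\mathcal L_i$ separate them. Greedily choose a maximal set $R\subseteq U$ with no two close elements. For each $x\notin R$ choose an element $\pi(x)\in R$ close to $x$. The pairs $\{x,\pi(x)\}$ are the *links* of the node.

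*Output*: Consider every graph $\Gamma$ on $\{1,\dots,k\}$ of maximum degree less than $D$, and every ordered partition $(T_1,\dots,T_k)$ of $R$ into traces of members of $\mathcal F$, with empty parts allowed. For each such choice, output the following system. The variable $X_i$ ranges over the members of $\mathcal L_i$ whose trace on $R$ is $T_i$. For each $j$ there is one constraint, on $X_j$ and its neighbors in $\Gamma$:

> For every link separated by $X_j$, exactly one neighbor of $X_j$ separates it in the opposite direction, that is, contains only the other end of the link.

*Branching*: For $j\in Q\subseteq\{1,\dots,k\}$ and sets $S_i\in\mathcal F$ with $i\in Q$, let $F(j,Q)$ be the set of links that are separated by $S_j$ and by no $S_i$ with $i\in Q-\{j\}$. Try every such choice for which $F=F(j,Q)$ is nonempty, and every $B\subseteq\{1,\dots,k\}$ with $|B|>\Delta|Q|$. For each $i\in B$, keep in $\mathcal L_i$ only the sets that separate at least $|F|/g$ links of $F$. If no list becomes empty, the new lists form a child of the node.

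This completes the description of the algorithm. Theorem 2 follows from the next three lemmas.

**Lemma 1.** *The algorithm outputs at most $k^{O(k)}N^{\varepsilon k}$ systems and runs in time $k^{O(k)}N^{\varepsilon k+O(1)}$.*

*Proof.* The ends of a link are close, so an average member of $\mathcal L_i$ separates at most $|F|/g^2$ links of $F$. By Markov's inequality, a branching step shrinks each list with index in $B$ by a factor of at least $g$.

Since $g^h>n$, a list is empty after $h$ such steps. Hence along any sequence of steps from the root, including a last step that fails, we have $\sum|B|\le hk$ and $\sum|Q|\le hk/\Delta\le\varepsilon k/2$. Such a sequence is described by $O(k)$ indices and at most $\varepsilon k/2$ members of $\mathcal F$. So there are at most $k^{O(k)}N^{\varepsilon k/2}$ sequences.

At a node, choose a list uniformly at random and then a uniform member of it. Any two elements of $R$ are separated with probability more than $1/(kg^2)$, so $|R|=O((kg^2)^{d^*})$. The node therefore outputs at most
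$$k^{O(k)}(|R|+1)^{dk}\le k^{O(k)}N^{2dd^*k/h}\le k^{O(k)}N^{\varepsilon k/2}$$
systems. The tables of one system can be written down in time $kN^{D+O(1)}$. □

**Lemma 2.** *Every solution of an output system is an exact cover.*

*Proof.* Every element of $R$ is covered exactly once. Let $x\notin R$. By the constraints, the edges of $\Gamma$ between the sets that contain $x$ but not $\pi(x)$ and the sets that contain $\pi(x)$ but not $x$ form a perfect matching. So $x$ is covered as often as $\pi(x)$. □

**Lemma 3.** *Every exact cover $(S_1,\dots,S_k)$ satisfies some output system.*

*Proof.* Take a deepest node at which $S_i\in\mathcal L_i$ for all $i$. A link of this node that is separated by one of the $S_i$ is separated by exactly two, in opposite directions. Let $\Gamma$ join $i$ and $j$ whenever $S_i$ and $S_j$ separate a common link, and let $T_i=S_i\cap R$. The cover satisfies the corresponding system. It remains to bound the degrees in $\Gamma$.

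Fix $j$ and put $Q_0=\{j\}$. Given $Q_r$, let $F_r=F(j,Q_r)$, computed from the sets of the cover. Stop if $F_r$ is empty. Otherwise put
$$B_r=\{i\notin Q_r : S_i\text{ separates at least }|F_r|/g\text{ links of }F_r\},\qquad Q_{r+1}=Q_r\cup B_r .$$

We have $|B_r|\le\Delta|Q_r|$. Otherwise the branching step for $j$, $Q_r$, and $B_r$ would give a deeper node that still contains the cover. Thus $|Q_r|\le(\Delta+1)^r$.

Each link of $F_{r+1}$ lies in $F_r$ and is separated by some $S_i$ with $i\notin Q_{r+1}$. Each such $S_i$ separates fewer than $|F_r|/g$ links of $F_r$. Hence
$$|F_{r+1}|\le k|F_r|/g\le N^{-1/h}|F_r| .$$
Since $|F_0|<N$, the process stops at some $r\le h$. Then every link separated by $S_j$ has its second separating set indexed in $Q_r$. So $Q_r$ contains $j$ and all its neighbors, and $|Q_r|\le D$. □

**Proof of Theorem 1.** Each system of Theorem 2 has largest width at most $D\log_2N$ and total width at most $kD\log_2N$. Apply Theorem 3 with $\delta=\varepsilon/D$, over the integers modulo the least power of two exceeding $n^k$. This counts the solutions of the system in time $k^{O(1)}N^{\varepsilon k+O(1)}$. The total time is $k^{O(k)}N^{2\varepsilon k+O(1)}$, and $\varepsilon$ is arbitrary.

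Now take $s$ vertices of a $t$-interval graph. Their endpoints cut the line into at most $4ts+1$ points and open intervals. The trace of a closed neighborhood on these vertices is determined by the first and last pieces that each of its $t$ intervals meets. So there are at most $(4ts+1)^{2t}$ traces, and at most $s$ more in the complement. This is less than $2^s$ unless $s=O(t\log t)$. □

**Comparison with Dominating Set.** Take an instance of $k$-MULTICOLORED CLIQUE in which each color class is numbered $1,\dots,s$. Give each class its own copy of the segment $[0,s+1]$. Represent its vertex $u$ by $[0,u-1]\cup[u+1,s+1]$, and add the points $0$ and $s+1$ as two guards. For each nonadjacent pair $u,v$ of different colors, add a vertex consisting of the points $u$ and $v$ in their segments.

The guards force a dominating set of size $k$ to select one vertex of each class. The vertex added for $u,v$ is undominated exactly when both $u$ and $v$ are selected. So $k$-CLIQUE reduces to $k$-DOMINATING SET in 2-interval graphs with no increase in $k$.

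## 3 Perfect Code in General Graphs

This section contains the proofs of Theorems 5 and 4. We read a partition into four parts one element at a time, and predict each part from its own past. We show that either the whole partition or some two of its parts have a short description.

**One element.** For $p,q\in[0,1]$ define
$$a(p,q)=p(1-q)(1+q/2),\qquad y(p,q)=a(p,q)+\tfrac16\sqrt{a(p,q)\,a(q,p)},$$
$$z(p,q)=\frac{(1-p)(1-q)}{\sqrt{(1+p/2)(1+q/2)}} .$$
Think of two disjoint sets that are predicted to contain an element with probabilities $p$ and $q$. We give weight $y(p,q)$ to the outcome that the first contains it, $y(q,p)$ to the outcome that the second does, and $z(p,q)$ to the outcome that neither does.

**Lemma 4.** $y(p,q)+y(q,p)+z(p,q)\le1$.

*Proof.* Put $\sigma=(p+q)/2$, $u=\sqrt{pq}$, $v=\sqrt{(1-p)(1-q)}$, and $w=\sqrt{(1+p/2)(1+q/2)}$. Then $a(p,q)+a(q,p)=1-v^2-\sigma u^2$ and $\sqrt{a(p,q)a(q,p)}=uvw$. So the claim is
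$$\sigma u^2-\tfrac13uvw+(1-1/w)v^2\ge0 .$$
We have $\sqrt{1+\sigma}\le w\le1+\sigma/2$, and therefore
$$1-\frac1w\ge\frac{\sigma}{1+\sigma+\sqrt{1+\sigma}}\ge\frac{2\sigma}{4+3\sigma}.$$
It thus suffices to prove that
$$\Phi=\sigma u^2-\frac{2+\sigma}{6}\,uv+\frac{2\sigma}{4+3\sigma}\,v^2\ge0 .$$

If $\sigma\ge1/3$, then
$$(2+\sigma)^2(4+3\sigma)=16+28\sigma+16\sigma^2+3\sigma^3\le247\sigma^2<288\sigma^2 ,$$
so the quadratic form $\Phi$ has negative discriminant.

Let $\sigma<1/3$. From $v^2=1-2\sigma+u^2$ and $u\le\sigma$ we get $u/v\le\sigma/(1-\sigma)<1/2$. As a function of $u/v$, the quotient $\Phi/v^2$ decreases on $[0,1/2]$. So it is at least its value at $\sigma/(1-\sigma)$, which is
$$\frac{\sigma\,(4-26\sigma+43\sigma^2+21\sigma^3)}{6(1-\sigma)^2(4+3\sigma)} .$$
This is nonnegative because $26^2<4\cdot4\cdot43$. □

Given $p_1,\dots,p_4\in[0,1]$, put $P(o)=p_o\prod_{j\ne o}(1-p_j)$ for $1\le o\le4$. Call $o$ *feasible* if $P(o)>0$. For feasible $o$ define
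$$r(o)=\prod_{j\ne o}\left(\frac{a(p_o,p_j)}{y(p_o,p_j)}\right)^{9/2}.$$

**Lemma 5.** *The sum of $r(o)$ over the feasible $o$ is at most 1. Moreover, each feasible $o$ satisfies*
$$r(o)^{2/9}\ \prod_{j\ne o}y(p_o,p_j)\prod_{\substack{i<j\\ i,j\ne o}}z(p_i,p_j)=P(o)^3 .$$

*Proof.* The first two factors multiply to $p_o^3\prod_{j\ne o}(1-p_j)(1+p_j/2)$. The third equals $\prod_{j\ne o}(1-p_j)^2/(1+p_j/2)$. This gives the identity.

For the sum, put $\psi_{ij}=(a(p_i,p_j)/y(p_i,p_j))^{9/2}$ for distinct feasible $i,j$. We claim that $\psi_{ij}+\psi_{ji}\le1$. For some $\xi>0$, their reciprocals are $X=(1+\xi/6)^{9/2}$ and $Y=(1+1/(6\xi))^{9/2}$. By the Cauchy–Schwarz inequality and $(1+\xi\tau)(1+\tau/\xi)\ge(1+\tau)^2$,
$$
\begin{aligned}
(X-1)(Y-1)&=\left(\tfrac92\right)^2\int_0^{1/6}(1+\xi\tau)^{7/2}\,d\tau\int_0^{1/6}(1+\tau/\xi)^{7/2}\,d\tau\\
&\ge\left(\tfrac92\int_0^{1/6}(1+\tau)^{7/2}\,d\tau\right)^2=\left((7/6)^{9/2}-1\right)^2>1,
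\end{aligned}
$$
since $7^9=40353607>40310784=4\cdot6^9$. Hence $1/X+1/Y<1$, as claimed.

Now let each two feasible indices play an independent game, in which $i$ beats $j$ with probability at least $\psi_{ij}$. The index $o$ wins all its games with probability at least $r(o)$, because the factors of $r(o)$ for infeasible $j$ are at most 1. At most one index wins all its games. □

**All elements.** Let $U=\{1,\dots,m\}$, and let $\mu_1,\dots,\mu_4$ be distributions on subsets of $U$. For $X_i$ in the support of $\mu_i$ and $x\in U$, the *prediction* $p_i$ is the probability under $\mu_i$ that a set contains $x$, given that it agrees with $X_i$ on $\{1,\dots,x-1\}$.

For disjoint $X_i,X_j$ in the supports, define $W_{ij}(X_i,X_j)$ as a product over $x\in U$. The factor for $x$ is $y(p_i,p_j)$ if $x\in X_i$, is $y(p_j,p_i)$ if $x\in X_j$, and is $z(p_i,p_j)$ otherwise. For a partition $(X_1,\dots,X_4)$ of $U$ into members of the supports, define $W(X_1,\dots,X_4)$ as the product over $x$ of $r(o)$, where $X_o$ is the part containing $x$.

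In both cases the product of the first $x$ factors depends only on the traces on $\{1,\dots,x\}$. These partial products are weights on the nodes of a tree of depth $m$. By Lemmas 4 and 5, the children of a node weigh at most as much in total as the node. So every level of each tree has total weight at most 1. Multiplying the identity of Lemma 5 over all $x$ gives
$$W(X_1,\dots,X_4)^{2/9}\prod_{i<j}W_{ij}(X_i,X_j)=\prod_{i=1}^4\mu_i(X_i)^3. \tag{1}$$

**Proof of Theorem 5.** Let $\mu_i$ be the distribution of $X_i$. Since $W$ and each $W_{ij}$ have total weight at most 1, Gibbs' inequality gives $H(X_1,\dots,X_4)\le-\mathbb E\log W$ and $H(X_i,X_j)\le-\mathbb E\log W_{ij}$. By (1),
$$\tfrac29H(X_1,\dots,X_4)+\sum_{i<j}H(X_i,X_j)\le3\sum_iH(X_i),$$
which is the claim. □

The next lemma is the algorithmic form of this inequality.

**Lemma 6.** *Given a family $\mathcal A$ of $M\ge1$ subsets of $U$, one can compute in time $M^{27/14}\mathrm{poly}(m,\log M)$ two lists of size $O(M^{27/14})$: a list $\mathcal P$ of disjoint pairs from $\mathcal A$, and a list $\mathcal R$ of partitions of $U$ into four members of $\mathcal A$. Every partition of $U$ into four members of $\mathcal A$ either belongs to $\mathcal R$ or has two parts that form a pair in $\mathcal P$.*

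*Proof.* Let every $\mu_i$ be uniform on $\mathcal A$, so that the six functions $W_{ij}$ coincide. The predictions can be read from a trie for $\mathcal A$. Put $T=\lceil M^{27/14}\rceil$. The right side of (1) is $M^{-12}$, and the exponents on the left add up to $56/9$. Since $12\cdot9/56=27/14$, one of the seven weights in (1) is at least $1/T$.

Explore the tree of pairs and the tree of partitions level by level, and discard the nodes of weight less than $1/T$. Weights do not increase along a path, so every leaf of weight at least $1/T$ is reached. At most $T$ nodes survive on each level. The surviving nodes at depth $m$ form $\mathcal P$ and $\mathcal R$.

To use only rational numbers, round each factor up with relative error at most $1/m$. Then no required leaf is lost. Every surviving node has true weight at least $1/(3T)$, so at most $3T$ survive on each level. □

**Complementary halves.** We will apply Lemma 6 to unions of $k/4$ sets. It then supplies one half of the solution, while meeting in the middle needs both halves. The following lemma, whose proof is a discrete Borsuk–Ulam argument, closes this gap.

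**Lemma 7.** *Let $|S|=4s$, and let $\mathcal G$ be a family of $2s$-subsets of $S$. Suppose that in every partition of $S$ into four $s$-sets, the union of some two parts belongs to $\mathcal G$. Then there are $K,K'\in\mathcal G$ with $|K\cap K'|\le2$.*

*Proof.* Suppose not. An *exchange* replaces one element of a set by another. Then no member of $\mathcal G$ is within two exchanges of the complement of a member.

Walk by exchanges from a member of $\mathcal G$ to its complement, and let $L$ be the first set on the walk that is not in $\mathcal G$. It is one exchange from a member, so $S-L$ is not in $\mathcal G$ either.

Order each of $L$ and $S-L$ cyclically. For integers $i,j$, let $K_{i,j}$ consist of the $s$ consecutive elements of $L$ starting at position $i$ and the $s$ consecutive elements of $S-L$ starting at position $j$. By the hypothesis and the choice of $L$, one of
$$K_{i,j},\quad K_{i+s,j},\quad K_{i+s,j+s},\quad K_{i,j+s}$$
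is in $\mathcal G$. Up to order, these four sets depend only on $(i,j)$ modulo $s$. For each residue class choose one of them that is in $\mathcal G$. Let $\ell(i,j)\in\{0,1,2,3\}$ be its position in the displayed list. Then
$$\ell(i+s,j)\equiv1-\ell(i,j),\qquad \ell(i,j+s)\equiv3-\ell(i,j)\pmod4 .$$

Sets two positions apart in the list are complementary, and changing $i$ or $j$ by 1 changes each set by one exchange. So no two corners of a unit square have labels that differ by 2. The labels on each unit square thus lie in two consecutive residues modulo 4.

Give each directed edge of the grid the increment in $\{-1,0,1\}$ that is congruent to the difference of its labels. The increments add up to zero around each unit square. Hence there is a function $\omega:\mathbb Z^2\to\mathbb Z$ that is congruent to $\ell$ modulo 4 and changes by at most 1 along each edge.

The sum $\omega(i,j)+\omega(i+s,j)$ is 1 modulo 4 and changes by at most 2 along an edge. So it is a constant $\alpha\equiv1\pmod4$. Likewise $\omega(i,j)+\omega(i,j+s)$ is a constant $\beta\equiv3\pmod4$. Adding the values of $\omega$ at $(0,0)$, $(s,0)$, $(0,s)$, and $(s,s)$ gives $2\alpha=2\beta$, a contradiction. □

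**Proof of Theorem 4.** We may assume that $4\le k\le m$. First let $k=4s$. A *packing* is a subfamily of pairwise disjoint sets. Compare packings by weight, and break ties by the sum of $2^i$ over the indices $i$ of their members. The algorithm has three steps.

*Quarters*: Let $\mathcal A$ be the family of unions of packings of size $s$, so that $|\mathcal A|\le n^s$. Reject if it is empty. For $A\in\mathcal A$, let $\langle A\rangle$ be the least packing of size $s$ with union $A$. Compute the lists $\mathcal P$ and $\mathcal R$ of Lemma 6. Each $(A_1,\dots,A_4)\in\mathcal R$ gives the candidate solution $\bigcup_i\langle A_i\rangle$.

*Halves*: Let $\mathcal H$ consist of the packings $\langle A\rangle\cup\langle A'\rangle$ with $(A,A')\in\mathcal P$. Let $\mathcal H^+$ consist of all packings within one exchange of a member of $\mathcal H$.

*Matching*: Sort $\mathcal H^+$ by union, and keep the least packing for each union. Any two kept packings with complementary unions give a candidate. Return the least candidate, or reject if there is none.

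Every candidate is an exact cover with $k$ members. Suppose that a solution exists, and let $S$ be the least one. Each subfamily of $S$ is the least packing with its size and union, since otherwise we could replace it and improve $S$.

If for some partition of $S$ into four groups of size $s$ the four unions form a member of $\mathcal R$, then $S$ is a candidate. Otherwise, by Lemma 6, the members of $\mathcal H$ contained in $S$ satisfy the hypothesis of Lemma 7. We obtain $K,K'\in\mathcal H$ such that $K$ and $S-K'$ are at most two exchanges apart. Some $L\subset S$ is within one exchange of both. Then $L$ and $S-L$ belong to $\mathcal H^+$, and again $S$ is a candidate.

The running time is $n^{27s/14+1}\mathrm{poly}(m,\log n)$. If $k=4s+b$ with $1\le b\le3$, try every packing of size $b$, delete its elements and all sets that meet them, and solve the remaining instance. The exponent is $b+27s/14+1\le27k/56+3$. □

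## 4 Exact Cover by Four Sets

This section contains the proof of Theorem 6. For $k=4$ an exchange is too expensive, so we complete the pairs of $\mathcal P$ directly. We need an unbalanced variant of the inequality of Kane and Tao [17].

**Lemma 8.** *There is a constant $\theta>0$ with the following property. For any two families $\mathcal F$ and $\mathcal U$ of subsets of a finite set, the number of disjoint pairs $(X,Y)\in\mathcal F^2$ with $X\cup Y\in\mathcal U$ is at most $|\mathcal F|^{2(1-\theta)}|\mathcal U|^{29\theta/28}$.*

*Proof.* We use natural logarithms, and $h$ now denotes the binary entropy function. First consider two random bits $b_1,b_2$ that are never both 1. Let $p_i=\Pr[b_i=1]$, with $p_1\ge p_2$. Put $s=p_1+p_2$, $p_0=1-s$, $I=I(b_1;b_2)$, and $J=H(b_1,b_2)-h(s)$. We claim that, for an absolute constant $\Lambda$,
$$J\le h(s)/28+\Lambda I. \tag{2}$$

We may assume that $p_2>0$. Then $J=s\,h(p_2/s)$, which is at most $s\ln2$ and at most $p_2\ln(e/p_2)$. Put $s_0=2^{-28}$. If $s\le s_0$, then $h(s)\ge28s\ln2$, and (2) holds.

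Let $s>s_0$. Then $h(s)\ge p_0\ln(1/p_0)\ge s_0p_0$. Also,
$$I=p_0\ln\frac{p_0}{(1-p_1)(1-p_2)}+p_1\ln\frac1{1-p_2}+p_2\ln\frac1{1-p_1}\ \ge\ p_2\ln\frac1{1-p_1}\ \ge\ \frac{s_0p_2}2,$$
because the first term is at least $-p_1p_2$ and the second is at least $p_1p_2$. Put $\kappa=s_0/28$. Using $\ln(1+x)\le\kappa x+\ln(1/\kappa)$, we get
$$J\le p_2\left(1+\ln\frac1{1-p_1}+\ln\Big(1+\frac{p_0}{p_2}\Big)\right)\le\kappa p_0+I+p_2\ln\frac e\kappa .$$
This proves (2) with $\Lambda=1+(2/s_0)\ln(e/\kappa)$.

With $\theta=1/(1+\Lambda)$, inequality (2) becomes
$$H(b_1,b_2)\le(1-\theta)\big(H(b_1)+H(b_2)\big)+\tfrac{29}{28}\theta\,H(b_1+b_2).$$
Now choose $(X,Y)$ uniformly among the pairs to be counted. Apply this inequality to the two membership bits of each element, conditioned on the bits of all earlier elements, and add. Conditioning does not increase entropy, so
$$H(X,Y)\le(1-\theta)\big(H(X)+H(Y)\big)+\tfrac{29}{28}\theta\,H(X\cup Y).$$
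The lemma follows. □

**Proof of Theorem 6.** Apply Lemma 6 to $\mathcal F$, and accept if $\mathcal R$ is nonempty. Otherwise let $\mathcal U$ consist of the complements of the unions of the pairs in $\mathcal P$. A solution exists if and only if some member of $\mathcal U$ is the disjoint union of two members of $\mathcal F$.

For $x=1,\dots,m$ in turn, list all disjoint pairs of traces of $\mathcal F$ on $\{1,\dots,x\}$ whose union is a trace of $\mathcal U$. Each list is obtained from the previous one by trying three extensions of each pair. By Lemma 8, applied to the traces, each list has size
$$O\big(n^{2(1-\theta)+\frac{27}{14}\cdot\frac{29}{28}\theta}\big)=O\big(n^{2-\theta/392}\big).$$
Accept if the last list is nonempty. □

## 5 Irredundant Set

This section contains the proof of Theorem 7. A set of vertices is *irredundant* if each member has a *private neighbor*, that is, a vertex that lies in its closed neighborhood and in that of no other member.

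**Multiple-interval graphs.** We reduce from the W[1]-hard problem GRID TILING [9]. Each cell of a $k\times k$ grid holds a set of pairs from $\{1,\dots,s\}^2$. One must select a pair in every cell, so that vertically adjacent cells agree in the first coordinate and horizontally adjacent cells agree in the second. The use of twins below is taken from the proof for general graphs in [16].

*Selection*: For each pair in each cell, create three nonadjacent *copies*. Join any two vertices that represent different pairs of the same cell.

*Validation*: Join two vertices in adjacent cells if their pairs differ in the coordinate that these cells must share.

*Representation*: A *layer* consists of the $i$th copies of all pairs in one cell. It is a clique, and it has edges to at most $2+4\cdot3=14$ other layers. For two such layers, the vertices have labels in $\{1,\dots,s^2\}$, given by the pair or by one coordinate, and vertices of different layers are adjacent exactly when their labels differ. Reserve two new copies of the segment $(0,s^2+1)$ for these two layers. In the first, a vertex with label $a$ receives $(0,a)$ if it is in the first layer and $(a,s^2+1)$ if it is in the second. In the other segment the roles of the layers are reversed. This represents the graph with at most 28 intervals per vertex.

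**Lemma 9.** *The tiling instance has a solution if and only if the graph has an irredundant set of size $3k^2$.*

*Proof.* The copies of the pairs in a solution form an independent set, which is irredundant.

Conversely, consider an irredundant set and one cell. Suppose that the set contains two copies of one pair. They have the same open neighborhood, so each must be its own private neighbor. Then the set contains no neighbor of these copies.

Suppose instead that it contains copies of three different pairs of the cell. Every vertex of the cell is adjacent to at least two of the three, so their private neighbors lie in adjacent cells. Hence each of the three pairs has a coordinate in which the other two agree and it differs. One coordinate can serve at most one of the three pairs, and there are only two coordinates. So this case is impossible.

An irredundant set of size $3k^2$ therefore consists of three copies of one pair in each cell, and it spans no edge. These pairs form a solution. □

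**Complements of multiple-interval graphs.** Let $G$ be the complement of a $t$-interval graph $G'$. We may take the intervals to be closed. If some point lies in $k$ of the $t$-intervals, they form an independent set of $G$, and we accept.

Otherwise, note that whenever two $t$-intervals meet, a left endpoint of one lies in the other. So every $s$ vertices span at most $tks$ edges of $G'$. We can therefore order the vertices so that each has at most $2tk$ later neighbors in $G'$.

We seek vertices $a_1,\dots,a_k$ and $b_1,\dots,b_k$ such that $b_i$ is in the closed neighborhood of $a_j$ in $G$ exactly when $i=j$. This condition is symmetric in the two sequences, so we may assume that $a_1$ is the earliest of all these vertices. Then $b_2,\dots,b_k$ are later neighbors of $a_1$ in $G'$. Try the at most $n^2(2tk)^{k-1}$ choices of $a_1,b_1,\dots,b_k$, and search for each remaining $a_j$ separately. This completes the proof of Theorem 7. □

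## 6 Concluding Remarks

We do not know whether $k$-PERFECT CODE has a sublinear exponent in general graphs. In Section 2 the VC-dimension is used only to bound the number of traces on $R$. Lemmas 2 and 3 hold for all families, so the remaining difficulty lies in covering elements no two of which are close.

We do not expect the constants $27/56$ and $9/2$ to be optimal, and the saving in Theorem 6 is very small. Our algorithms also do not count solutions, because one solution may be found in several ways. Can perfect codes of size $k$ be counted with exponent $ck+O(1)$ for some $c<1/2$? Finally, is $k$-IRREDUNDANT SET already W[1]-hard in 2-interval graphs?

## References

[1] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[2] P. Assouad. Densité et dimension. *Annales de l'Institut Fourier* 33, 1983.

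[3] A. Björklund, P. Kaski, and Ł. Kowalik. Counting thin subgraphs via packings faster than meet-in-the-middle time. *SODA*, 2014.

[4] M. Cesati. Perfect Code is W[1]-complete. *Information Processing Letters* 81, 2002.

[5] T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.

[6] B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete & Computational Geometry* 4, 1989.

[7] L. Chen, Y. Mao, and G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

[8] S. Chen, T. Jiang, and Y. Zhu. Subexponential-time Exact-One Hitting Set. arXiv:2611.00994, 2026.

[9] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*, Section 14.4. Springer, 2015.

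[10] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: on completeness for W[1]. *Theoretical Computer Science* 141, 1995.

[11] M. R. Fellows, D. Hermelin, F. Rosamond, and S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410, 2009.

[12] S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

[13] D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *Journal of Combinatorial Theory, Series A* 69, 1995.

[14] E. Horowitz and S. Sahni. Computing partitions with applications to the knapsack problem. *Journal of the ACM* 21, 1974.

[15] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63, 2001.

[16] M. Jiang and Y. Zhang. Parameterized complexity in multiple-interval graphs: domination, partition, separation, irredundancy. *Theoretical Computer Science* 461, 2012.

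[17] D. Kane and T. Tao. A bound on partitioning clusters. arXiv:1702.00912, 2017.

[18] B. Li and L. Ye. Subset Sum via partial match. arXiv:2610.10446, 2026.

[19] OpenAI. Subset Sum in time $O(2^{0.49n})$. Preprint, github.com/openai/math, 2026.
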